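\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\setlist[enumerate]{leftmargin=22pt, topsep=2pt}
\setenumerate[1]{label=\upshape{(\arabic*)}}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\restr}{{\restriction}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\Set}[2]{\{\,#1 \mid #2\,\}}

\begin{document}

\title{A note on recurrence and Silver's Dichotomy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
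\subjclass[2020]{Primary: 03E15; Secondary: 54H05, 37B20}

\begin{abstract}
\ \par
\begin{itemize}[label={$\scriptstyle\bullet$}, leftmargin=9pt, topsep=0pt, itemsep=0pt]
\item To a coanalytic equivalence relation with uncountably many classes we attach a Polish space of sequences of inequivalent points, on which the shift has no nonempty wandering open set.
\item Silver's theorem follows in a few lines. The proof involves no effective theory, separation theorem, change of topology or graph dichotomy.
\item The two classical theorems quoted in the last step can be replaced by a single Cantor scheme, leaving only the Baire category theorem.
\end{itemize}
\end{abstract}

\maketitle

Silver's dichotomy theorem says that \emph{if a coanalytic equivalence relation on a Polish space has uncountably many classes, then some nonempty perfect set meets each class at most once}.

The original proof \cite{Silver} used forcing and uncountably many cardinals. Harrington \cite{Harrington} found a proof by forcing with lightface $\Sigma^1_1$ sets, which Louveau \cite{Louveau} recast in terms of the Gandy-Harrington topology. Sami \cite{Sami} replaced that topology by a Polish one. His argument draws on the hyperarithmetic hierarchy, Gandy's basis theorem, $\Sigma^1_1$ separation and the coding of $\Delta^1_1$ sets.

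Miller \cite{Miller} opened a classical route, through the $\Gzero$ dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. One builds a continuous homomorphism from the graph $\Gzero$ to the complement of the relation, as the limit of a recursion on finite graphs. The classes pull back to $\Gzero$-independent sets, which are shown to be meager, and the theorems of Kuratowski-Ulam and Mycielski finish the proof; see \cite[Theorem~15.10]{Melleray}. Bernshteyn shortened the construction by means of a $\sigma$-ideal of small sets of finite homomorphisms.\footnote{\,We rely on the account of Bernshteyn's argument given by Matos-Wiederhold \cite{MW}.} Miller has also observed that separation can be dropped from the proof of the $\Gzero$ dichotomy when the coloring need not be definable; see the end of \cite{Miller26}. These are the simplest arguments we know of, and the closest to ours.

This note shows that the homomorphism, and the recursion that produces it, are unnecessary. We take the space of all two-sided sequences of inequivalent points, with witnesses to their inequivalence, and delete its small open sets. Splicing two sequences shows that the shift is recurrent on what remains, and recurrence makes the pulled-back relation meager. Mycielski's theorem then applies, without the help of Kuratowski-Ulam.

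Several ingredients are borrowed. Carrying witnesses along with the points, and joining two configurations taken from a large set, come from the arguments of Miller and Bernshteyn. The deletion is the condensation argument of Cantor and Bendixson. Testing two inequivalent points against a third goes back to Harrington. What we believe to be new is the use of infinite sequences and the shift, which reduces the construction to one step. We prove the dichotomy in its boldface form, for all Polish spaces, and this includes \cite[Theorem~2.2]{Sami}. The results of \cite{Sami} on the $\Sigma\Delta$-topology, and the effective refinements they carry, are neither used nor reproved.

\smallskip
The space is defined, and recurrence proved, in \S\ref{sec:shift}. The proof of Silver's theorem is completed in \S\ref{sec:silver}. The optional \S\ref{sec:scheme} eliminates the two theorems quoted there.

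\section{The shift space}
\label{sec:shift}

We write $\cN$ for the Baire space $\omega^\omega$, and follow Kechris \cite{Kechris} for classical notions. Fix a coanalytic equivalence relation $E$ on a Polish space $X$, and \emph{assume that $X/E$ is uncountable}. As $X^2 - E$ is analytic, there is a closed $F \subseteq X \times X \times \cN$ such that
\[
	(x,x') \notin E \iff \exists w \in \cN \ \ (x,x',w) \in F.
\]
Such a $w$ is a \emph{witness} for $(x,x')$.

\begin{definition}
\ \par
\begin{enumerate}
\item An \emph{array} $z$ consists of points $z_i \in X$, for $i \in \ZZ$, and reals $z_{ij} \in \cN$, for $i<j$ in $\ZZ$, such that $(z_i,z_j,z_{ij}) \in F$ whenever $i<j$. The $z_i$ are its \emph{terms}; they are pairwise inequivalent. $Z$ is the set of all arrays.
\item The \emph{shift} $T : Z \to Z$ is given by $(Tz)_i = z_{i+1}$ and $(Tz)_{ij} = z_{i+1,\,j+1}$.
\item An array \emph{avoids} a set $K \subseteq X/E$ if none of its terms has its class in $K$. A set $A \subseteq Z$ is \emph{large} if every countable $K \subseteq X/E$ is avoided by some member of $A$. Otherwise $A$ is \emph{small}.
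\item $Y = Z - \bigcup \Set{O \subseteq Z}{O \text{ is open and small}}$.
\end{enumerate}
\end{definition}

$Z$ is closed in a countable product of copies of $X$ and $\cN$, so it is Polish, and $T$ is a homeomorphism of $Z$. Since $z$ and $Tz$ have the same terms, $T$ and $T^{-1}$ preserve smallness. Hence $Y$ is a closed, thus Polish, subspace of $Z$, and $T[Y] = Y$.

\begin{lemma}
\label{lem:kernel}
An open set $O \subseteq Z$ meets $Y$ if, and only if, it is large. Moreover, $Y \neq \varnothing$.
\end{lemma}

\begin{proof}
Subsets of small sets are small. So are countable unions of small sets: take the union of the corresponding $K$'s. By second countability, $Z - Y$ is therefore small, and so is every set missing $Y$. Conversely, a small open set misses $Y$ by definition.

Finally, $Z$ itself is large. Outside any countable $K$ there are infinitely many classes, from which we can choose pairwise inequivalent terms, and then witnesses for them.
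\end{proof}

\begin{theorem}[Recurrence]
\label{thm:recurrence}
For every nonempty open subset $U$ of the space $Y$, there is $n \geqslant 1$ such that $U \cap T^{-n}[U] \neq \varnothing$.
\end{theorem}

\begin{proof}
Shrinking $U$, we may assume that $U = O \cap Y$, where $O \subseteq Z$ is open and membership in $O$ depends only on the coordinates $z_i$, $z_{ij}$ with indices in some interval $[-m,m]$. Set $n = 2m+1$ and $O' = T^{-n}[O]$. Membership in $O'$ depends only on coordinates with indices $>m$. By Lemma~\ref{lem:kernel}, $O$ is large, hence so is $O'$. By the same lemma, it suffices to show that $O \cap O'$ is large.

Let $K \subseteq X/E$ be countable. Choose $z \in O$ avoiding $K$. Then choose $z' \in O'$ avoiding both $K$ and the countably many classes of the terms of $z$. Splice the two into an array $z''$:
\begin{itemize}[label=\textbf{--}, leftmargin=16pt]
\item the terms and witnesses with all indices $\leqslant m$ are those of $z$;
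\item the terms and witnesses with all indices $>m$ are those of $z'$;
\item for $i \leqslant m < j$, the points $z_i$ and $z'_j$ are inequivalent, and $z''_{ij}$ is any witness for them.
\end{itemize}
Then $z'' \in O \cap O'$, and $z''$ avoids $K$.
\end{proof}

\section{Coanalytic equivalence relations}
\label{sec:silver}

We quote two classical results, both of which also serve in the proofs of Sami and Miller.

\begin{theorem*}[Lusin-Sierpi\'nski {\cite[21.6]{Kechris}}]
Analytic subsets of a Polish space have the Baire property.
\end{theorem*}

\begin{theorem*}[Mycielski {\cite[19.1]{Kechris}}]
If an equivalence relation on a nonempty Polish space $Y$ is meager in $Y^2$, there is a continuous $g : 2^\omega \to Y$ sending distinct points to inequivalent points.\footnote{\,The usual hypothesis that $Y$ has no isolated point is automatic, the diagonal being meager.}
\end{theorem*}

\begin{notation*}
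With $E$ and $Y$ as in \S\ref{sec:shift}, let $E^* = \Set{(y,v) \in Y^2}{y_0 \mathrel{E} v_0}$ and $R = Y^2 - E^*$.
\end{notation*}

$E^*$ is an equivalence relation on $Y$. Its complement $R$ is analytic, being the projection of the closed set $\Set{(y,v,w) \in Y^2 \times \cN}{(y_0,v_0,w) \in F}$.

\begin{lemma}
\label{lem:nonmeager}
$R$ is nonmeager in every nonempty open subset of $Y^2$.
\end{lemma}

\begin{proof}
Let $U,V \subseteq Y$ be open and nonempty, and set $M = R \cap (U \times V)$. By Theorem~\ref{thm:recurrence}, the open set $W = U \cap T^{-n}[U]$ is nonempty for some $n \geqslant 1$. Let $h$ be the homeomorphism $(y,v) \mapsto (T^n y, v)$ of $Y^2$.

Take $(y,v) \in W \times V$. The points $y_0$ and $y_n = (T^n y)_0$ are inequivalent, so they cannot both be equivalent to $v_0$. Thus $(y,v) \in M$ or $h(y,v) \in M$. This shows that
\[
	W \times V \subseteq M \cup h^{-1}[M].
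\]
By the Baire category theorem, $M$ is not meager.
\end{proof}

\begin{theorem}[Silver's Dichotomy theorem]
\label{thm:silver}
Let $E$ be a coanalytic equivalence relation on a Polish space $X$. Either $X/E$ is countable, or $X$ contains a copy of the Cantor space whose points are pairwise inequivalent.
\end{theorem}

\begin{proof}
Suppose that $X/E$ is uncountable, and form $Y$, $E^*$ and $R$. The set $R$ has the Baire property, so by Lemma~\ref{lem:nonmeager} it is comeager. That is, $E^*$ is meager. Let $g : 2^\omega \to Y$ be given by Mycielski's theorem. The map $a \mapsto g(a)_0$, from $2^\omega$ to $X$, is continuous and sends distinct points to $E$-inequivalent points. In particular it is injective, so by compactness it is an embedding.
\end{proof}

\begin{remark*}
Smallness is defined by countable sets of classes, with no condition on their complexity. We never need to cover a class by Borel sets, nor to know the complexity of the ideal. This is why no separation, reflection or coding appears.
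\end{remark*}

\section{Dispensing with the quoted theorems}
\label{sec:scheme}

The proof is now complete. We add that Theorem~\ref{thm:recurrence} and Lemma~\ref{lem:nonmeager} used nothing beyond the Baire category theorem, and that the same can be arranged for the last step. Applied to $A = R$, the next proposition supplies the map $g$ in the proof of Theorem~\ref{thm:silver}. Its proof is the usual one of Mycielski's theorem, with witnesses built alongside the points.

Say that a set is \emph{thick} in an open set $O$ if it is nonmeager in every nonempty open subset of $O$. In a Polish space, a nonmeager $B \subseteq O$ is thick in some nonempty open subset of $O$. Otherwise, the union $D$ of the basic open subsets of $O$ in which $B$ is meager would be dense in $O$, and $B \subseteq (B \cap D) \cup (O - D)$ would be meager.

\begin{proposition}
Let $Y$ be a nonempty Polish space, and let $A \subseteq Y^2$ be analytic and thick in $Y^2$. There is a continuous $g : 2^\omega \to Y$ such that $(g(a),g(b)) \in A$ whenever $a \neq b$.
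\end{proposition}

\begin{proof}
Fix a complete compatible metric on $Y$, and a closed $G \subseteq Y^2 \times \cN$ projecting onto $A$. For $t \in \omega^{<\omega}$, let $A_t$ be the set of $(y,v)$ such that $(y,v,w) \in G$ for some $w$ extending $t$. Since $A_t = \bigcup_k A_{t \cat k}$, the observation above gives:
\begin{itemize}[leftmargin=22pt]
\item[$(*)$] If $A_t$ is thick in a nonempty open box $U \times V$, then some $A_{t \cat k}$ is thick in a nonempty open box $U' \times V' \subseteq U \times V$.
\end{itemize}
We choose nonempty open sets $U_s \subseteq Y$, for $s \in 2^{<\omega}$, and sequences $t(r,s) \in \omega^{<\omega}$, for distinct $r,s \in 2^{<\omega}$ of equal length, so that for $i,j<2$:
\begin{enumerate}
\item $\overline{U_{s \cat i}} \subseteq U_s$, and $U_{s \cat i}$ has diameter at most $2^{-|s|}$;
\item $A_{t(r,s)}$ is thick in $U_r \times U_s$;
\item $t(r \cat i, s \cat j)$ properly extends $t(r,s)$.
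\end{enumerate}
Start with $U_\varnothing = Y$. Given level $n$, first choose the sets $U_{s \cat i}$ to satisfy (1). Provisionally, let $t(r \cat i, s \cat j)$ be $t(r,s)$ if $r \neq s$, and the empty sequence if $r = s$ and $i \neq j$. Then (2) holds at level $n+1$. Now apply $(*)$ to each ordered pair of distinct nodes of that level in turn, shrinking its two open sets and lengthening its sequence. This secures (3), and shrinking preserves (1) and (2).

Let $g(a)$ be the unique point of $\bigcap_n U_{a \restr n}$. By (1), $g$ is well defined and continuous. If $a \neq b$, then by (3) the sequences $t(a \restr n, b \restr n)$, for large $n$, have as union some $w \in \cN$. By (1) and (2), every neighborhood of $(g(a),g(b),w)$ meets $G$. As $G$ is closed, it contains this point, and so $(g(a),g(b)) \in A$.
\end{proof}

We close with a question: \emph{does the $E_0$ dichotomy of Harrington, Kechris and Louveau \cite{HKL} admit a similar proof, by recurrence in a suitable space of arrays}?

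\end{document}
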